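\documentclass[10pt, conference, compsocconf]{IEEEtran}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{cite}

\def\Real{\mathbb R}
\def\Int{\mathbb Z}
\def\ee{\mathbf e}
\def\eps{\varepsilon}
\def\conv{\operatorname{conv}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Covering the Plane by a Convex Disk and Its Reflection:\\ Double Lattices Are Not Always Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
We consider coverings of the plane by translates of a convex disk $K$ and of its point reflection $-K$. The standard coverings of this type are the double lattices, in which the copies of $K$ form a lattice and the copies of $-K$ form a translate of the same lattice. They are optimal when $K$ is centrally symmetric. We show that they are not optimal in general: every centrally symmetric convex disk, including the circle, is a limit of convex disks $K$ for which some periodic covering by translates of $K$ and $-K$ is strictly thinner than every double lattice covering. Our coverings perturb a tiling by hexagons, and choose the orientation of each disk by a majority vote of three sequences with coprime periods. We also show, using Delaunay triangulations for convex distance functions, that both orientations are needed: no covering by translates of a single convex disk is thinner than the best double lattice covering.
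\end{abstract}

\begin{IEEEkeywords}
convex disk; convex distance function; covering density; Delaunay triangulation; double lattice; equilibrium stress; p-hexagon.
\end{IEEEkeywords}

\section{Introduction}

A \emph{convex disk} $K$ is a compact convex set in the plane with nonempty interior. The \emph{density} of a covering of the plane by copies of $K$ is the area $|K|$ times the number of copies per unit area.\footnote{We consider only locally finite coverings, count the copies that meet a circular disk of radius $r$ around the origin, and take the lower limit as $r\to\infty$.} The smallest possible density depends on which arrangements are allowed. It is denoted by $\vartheta_T(K)$ for arbitrary translates of $K$, by $\vartheta_L(K)$ for a lattice of translates, and by $\vartheta_{T^*}(K)$ for arbitrary translates of $K$ and $-K$. For two orientations, the counterpart of a lattice is a \emph{double lattice}, consisting of the disks $K+x$ and $w-K+x$, where $w$ is fixed and $x$ ranges over a lattice $\Lambda$. Its density is $2|K|/\det\Lambda$, and the smallest density of a double lattice covering is denoted by $\vartheta_{L^*}(K)$. For background on covering densities and on the problem of when optimal arrangements are regular, see~\cite{BraMosPac-05,FejKup-HCG-93}.

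Double lattices can be much better than lattices: a triangle, for instance, has $\vartheta_L=3/2$ but $\vartheta_{L^*}=1$. They also give the best known bounds on how thinly an arbitrary convex disk can cover the plane~\cite{Kup-BLMS-89,Ism-DCG-98}. This leads to the question that we answer here: once translations and point reflections are allowed, is a double lattice always the best way to use them? That is, does $\vartheta_{T^*}(K)=\vartheta_{L^*}(K)$ hold for every convex disk?

For centrally symmetric disks the answer is yes, by the work of L.~Fejes T\'oth~\cite{Fej-ASM-50} and of Bambah and Rogers~\cite{BamRog-JLMS-52}, and for these disks all four densities are equal. The answer is also yes for triangles and quadrilaterals, which tile the plane in double lattices. The corresponding statement for one orientation, that $\vartheta_T(K)=\vartheta_L(K)$ for all $K$, is a conjecture of Bambah and Rogers; it was proved for triangles by Januszewski~\cite{Jan-DCG-10} and for a class containing all quadrilaterals by Sriamorn and Xue~\cite{SriXue-DCG-15}. All of these results say that the regular arrangement is optimal, and we know of no earlier work that decides the question for two orientations.

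In this paper we show that the answer is no. Our results are organized around the area $P(K)$ of the largest \emph{p-hexagon} in $K$, a hexagon with two opposite sides that are parallel and equal in length:
\begin{itemize}
\item The best double lattice covering has density exactly $|K|/P(K)$ (Proposition~\ref{prop:double}). The covering is Kuperberg's~\cite{Kup-BLMS-89}; we include a proof that it is optimal, because our main result depends on it.
\item Every covering by translates of $K$ has density at least $|K|/P(K)$ (Theorem~\ref{thm:translates}). This strengthens the bound of Fejes T\'oth~\cite{Fej-ASM-50}, which has the largest hexagon of any kind in place of the largest p-hexagon, and shows that
$$\vartheta_{T^*}(K)\le\vartheta_{L^*}(K)\le\vartheta_T(K)\le\vartheta_L(K).$$
\item The first of these inequalities can be strict. It is strict for a polygon with at most twelve sides, and for disks arbitrarily close to any given centrally symmetric disk (Theorem~\ref{thm:main}).
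\end{itemize}
In particular, the classical theorem for centrally symmetric disks does not extend, for two orientations, to a neighborhood of any one of them. We do not settle the conjecture of Bambah and Rogers.

To obtain our examples, we start in Section~\ref{sec:disks} from the hexagon that generates the best lattice covering by a symmetric disk, and replace each of its vertices by a short, slightly tilted segment. A tile gains area when one of its vertices moves to the high end of a segment, and loses area at the low end. In a double lattice, in effect, at most two thirds of the vertices can be at the high ends. In Section~\ref{sec:stress} we describe a pattern of orientations for which almost three quarters of them are. Making the tiles fit together is then a linear programming problem, whose obstructions are the equilibrium stresses familiar from the rigidity theory of frameworks~\cite{RotWhi-TAMS-81}. We avoid these obstructions by using three coprime periods, and assemble the covering in Section~\ref{sec:covering}.

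\section{Matched Triangles, p-Hexagons, and Double Lattices}
\label{sec:double}

It is convenient to describe p-hexagons in terms of triangles. For a triple of points $x=(x_1,x_2,x_3)$, let $[x]=\frac12\det(x_2-x_1,x_3-x_1)$ be its signed area. A \emph{matched pair} for $K$ consists of a triple $x$ in $K$ and a triple $y$ in $-K$ with the same first side:
$$x_2-x_1=y_2-y_1.$$
We define $P(K)$ to be the maximum of $[x]+[y]$ over all matched pairs. This function is unchanged when $K$ is translated or replaced by $-K$, is monotone under inclusion, and scales quadratically. It is therefore continuous in the Hausdorff metric. For the same reasons $|K|/\vartheta_{T^*}(K)$ is continuous.

Fix a nonzero vector $e\in K-K$, and call $\det(e,p)$ the \emph{height} of a point $p$. Let $[h_0,h_3]$ be the range of heights of points of $K$, and let $[h_1,h_2]$ be the range of heights of the points $p$ for which both $p$ and $p+e$ belong to $K$. Among triples with first side $e$, the largest signed area in $K$ is $(h_3-h_1)/2$, and the largest in $-K$ is $(h_2-h_0)/2$. Thus $P(K)$ is the maximum over $e$ of
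$$P_e(K)=\frac{(h_3-h_0)+(h_2-h_1)}{2}.$$

Two translates of $e$ in $K$, at heights $h_1$ and $h_2$, span a parallelogram of area $h_2-h_1$. Attach a triangle to its top side with apex at a highest point of $K$, and another to its bottom side with apex at a lowest point. The result is a possibly degenerate p-hexagon of area $P_e(K)$. Conversely, any convex p-hexagon splits into a parallelogram and two triangles in this way, so our two descriptions of $P(K)$ agree.

The boundaries of translates of $K$ and $-K$ may cross more than twice, so the usual reduction from coverings to tilings by convex polygons does not apply directly to double lattices. We use a connectivity argument instead.

\begin{proposition}
\label{prop:double}
For every convex disk $K$, $\vartheta_{L^*}(K)=|K|/P(K)$.
\end{proposition}

\begin{IEEEproof}
We first recall Kuperberg's construction~\cite{Kup-BLMS-89}. The translates of the hexagon above by multiples of $e$ form a strip with a row of triangular teeth on each side. Reflection in the midpoint of a side of an upper tooth maps the upper teeth onto the gaps between them, and the same is true for the lower teeth. These two reflections have centers at heights $(h_2+h_3)/2$ and $(h_0+h_1)/2$, so their composition is a translation of height $2P_e(K)$. Together with $e$ they generate a double lattice tiling by the hexagon, and hence a double lattice covering by $K$, with determinant $2P_e(K)$.

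Conversely, suppose that $K+\Lambda$ and $w-K+\Lambda$ together cover the plane. We must show that $\det\Lambda\le 2P(K)$. Enlarging $K$ preserves the covering, and $P$ is continuous, so we may assume that $K$ is strictly convex and that no vector of $\Lambda$ lies on the boundary of $K-K$. Let $E$ be the set of nonzero vectors of $\Lambda$ in $K-K$. Two disks of the same orientation meet exactly when they differ by a vector of $E$.

The set $E$ is not empty. Otherwise, the boundary of a small neighborhood of $K$ would miss $K+\Lambda$. This connected curve would be covered by disjoint translates of $-K$, and hence by one of them, although it encloses an area greater than $|K|$. If $E$ contains two independent vectors $e$ and $f$, then, measuring heights with respect to $e$,
$$\det\Lambda\le|\det(e,f)|\le h_3-h_0\le 2P_e(K).$$

In the remaining case, $E$ consists of multiples of a primitive vector $e$, which by convexity belongs to $E$. Complete it to a basis $e,f$ of $\Lambda$ with $\det(e,f)=\det\Lambda>0$. The rows $R_j=K+\Int e+jf$ are pairwise disjoint, as are the reflected rows $w-R_j$. Since $e$ is interior to $K-K$, we have $h_0<h_1<h_2<h_3$, and the chords of $K$ at heights $h_1$ and $h_2$ are translates of $e$. Choose affine coordinates in which they span the rectangle $[0,1]\times[h_1,h_2]$. The vertices of this rectangle are extreme points of $K$. Therefore, the points of $K$ higher than $h_2$ or lower than $h_1$ have first coordinate strictly between $0$ and $1$. It follows that $R_0$ is the region between the graphs of two continuous periodic functions, the upper of which takes the value $h_2$ and the lower of which takes the value~$h_1$.

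Because the rows are disjoint, each lies strictly below the next. The open region between $R_0$ and $R_1$ is thus connected and misses $K+\Lambda$. It must lie in a single reflected row, and so must its closure. This closure contains points at heights $h_2$ and $h_1+\det\Lambda$, while the heights in a reflected row form an interval of length $h_3-h_0$. Hence $h_1+\det\Lambda-h_2\le h_3-h_0$, or equivalently $\det\Lambda\le 2P_e(K)$.
\end{IEEEproof}

\section{Delaunay Triangulations of Translative Coverings}
\label{sec:translates}

Matched pairs also occur in any triangulation. Say that a triangle \emph{fits} in a disk $Q$ if some translate of it lies in $Q$. If two triangles lie on opposite sides of a common edge and both fit in $Q$, then after translating them into $Q$ and negating the second one we obtain a matched pair. Their total area is therefore at most $P(Q)$.

Triangulations whose triangles fit in the disk have long been used to bound covering densities~\cite{BamRogZas-AA-64}. We obtain one from the following standard fact on Voronoi diagrams for convex distance functions~\cite{CheDry-SoCG-85,AurKleLee-13}. Let $Q$ be a smooth strictly convex disk, and let $Y$ be a finite set of at least three points, with no three on a line and no four on the boundary of a positive homothet of $Q$. Then $\conv Y$ has a \emph{Delaunay triangulation} with vertex set $Y$, each triangle of which is inscribed in a positive homothet of $Q$ that has no point of $Y$ in its interior. The general position assumption can be achieved by an arbitrarily small perturbation of~$Y$.

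\begin{theorem}
\label{thm:translates}
For every convex disk $K$, $\vartheta_T(K)\ge|K|/P(K)=\vartheta_{L^*}(K)$.
\end{theorem}

\begin{IEEEproof}
Suppose that $K+X$ covers the plane, so that every translate of $-K$ contains a point of $X$. Let $Q$ be a smooth strictly convex disk containing $-K$ in its interior, and let $D$ be its diameter. Write $B(r)$ for the circular disk of radius $r$ around the origin. For large $r$, perturb $X\cap B(r)$ to a set $Y$ in general position, so slightly that every translate of $Q$ within $B(r)$ has a point of $Y$ in its interior.

Let $p$ be a point of $B(r-D)$. Every closed halfplane with $p$ on its boundary contains a translate of $Q$ that passes through $p$, and this translate lies in $B(r)$. Thus, $p$ is interior to $\conv Y$. Now consider a Delaunay triangle containing $p$. If its circumscribed homothet were at least as large as $Q$, we could shrink it towards $p$ to a translate of $Q$ within $B(r)$ having no point of $Y$ in its interior. This is impossible, so every triangle that meets $B(r-D)$ fits in $Q$.

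The triangles that meet $B(r-2D)$ cover that disk and lie within $B(r-D)$. Each of their edges therefore belongs to two triangles that fit in $Q$, of total area at most $P(Q)$. There are at most $3|Y|$ of these edges, and summing over them counts each triangle that meets $B(r-2D)$ three times. Hence
$$3\pi(r-2D)^2\le 3|Y|\,P(Q).$$
Letting $r\to\infty$ shows that the density is at least $|K|/P(Q)$, and letting $Q$ approach $-K$ completes the proof.
\end{IEEEproof}

In particular, the conjecture of Bambah and Rogers holds for every disk that contains a centrally symmetric hexagon of area $P(K)$, because this hexagon generates a lattice covering that meets the bound.

\section{Disks with Tilted Corners}
\label{sec:disks}

Let $C$ be a smooth strictly convex disk with $C=-C$, and let $T$ be a triangle of maximum area in $C$, with vertices $v_1,v_2,v_3$ in counterclockwise order. All of our densities are affinely invariant, so we may assume that $T$ is equilateral, with circumradius $1$ and area $A=3\sqrt3/4$. Let $n_i$ be the unit vector from the centroid of $T$ to $v_i$, and let $t_i$ be $n_i$ rotated counterclockwise by a right angle. The reader may wish to think of $C$ as the unit circle, in which case $v_i=n_i$.

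By the maximality of $T$, the outer normal to $C$ at $v_i$ is $n_i$. It follows that $v_1,-v_3,v_2,-v_1,v_3,-v_2$ occur in this order around $C$. They are the vertices of a centrally symmetric hexagon $H$, which tiles the plane under the lattice generated by the vectors $v_i-v_j$. This lattice has determinant $2A$. Fix a number $0\le\mu<1$, and let
$$C_0=\conv(H\cup\mu C).$$
This disk equals $H$ when $\mu=0$ and approaches $C$ as $\mu\to1$. Its purpose is to make the maximum triangle unique, up to sign, and to place its vertices at sharp corners.

\begin{lemma}
\label{lem:base}
The only triangles of area at least $A$ in $C_0$ are $T$ and $-T$. Moreover, there is a constant $0<\gamma\le1$ such that
$$\langle p-v_i,n_i\rangle\le-\gamma\|p-v_i\|$$
for all $p\in C_0$ and all $i$.
\end{lemma}

\begin{IEEEproof}
A triangle of area at least $A$ in $C_0$ has maximum area in $C$. Its vertices therefore lie on the boundary of $C$, and the outer normals there are the inner normals of its opposite sides, which do not lie in a closed halfplane. By strict convexity, the only points of $C_0$ on the boundary of $C$ are the points $\pm v_i$, with normals $\pm n_i$. The only triples of these normals that do not lie in a closed halfplane are those of $T$ and $-T$.

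The five vertices of $H$ other than $v_i$, together with $\mu C$, form a compact set lying strictly on one side of the tangent line at $v_i$. The stated inequality holds on this set when $\gamma$ is small. It also holds at $v_i$, and it defines a convex set, so it holds on $C_0$.
\end{IEEEproof}

We now break the symmetry. For a slope $0<\kappa\le\gamma/2$, a length $0<s\le1$, and a sign $\eps=\pm1$, define the segment
$$S_i^\eps=\{v_i+s\alpha(t_i+\eps\kappa n_i)\mid -1\le\alpha\le1\}.$$
Let $K=K(\kappa,s)$ be the convex hull of $C_0$, the three segments $S_i^{+}$, and the three segments $-S_i^{-}$. Then $\eps K$ contains $S_i^\eps$: near $v_i$, the disks $K$ and $-K$ contain short segments that are tilted in opposite directions. The next lemma shows that a matched pair can profit from this tilt, to leading order, at only two of its six vertices.

\begin{lemma}
\label{lem:upper}
For fixed $\kappa$, as $s\to0$,
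$$P(K)\le 2A\left(1+\left(\tfrac23+\kappa\right)\kappa s\right)+O(s^2).$$
\end{lemma}

\begin{IEEEproof}
Write a point $p$ of $\eps K$ as $p=v_i+s(\alpha t_i+\rho n_i)$. We claim that, when $s$ is small,
\begin{equation}
\label{eq:roof}
\rho\le\kappa,\qquad \rho\le\eps\kappa\alpha,
\end{equation}
and
\begin{equation}
\label{eq:cone}
\langle p-v_i,n_i\rangle\le 2s-\tfrac\gamma2\|p-v_i\|.
\end{equation}
All three inequalities define convex sets, and hold on $S_i^\eps$. All three also follow from $\langle p-v_i,n_i\rangle\le-\frac\gamma2\|p-v_i\|$. By Lemma~\ref{lem:base}, this last inequality holds on $C_0$, and holds strictly at the other five vertices of $H$; for small $s$ it therefore holds on the other five segments used to form $\eps K$. This proves the claim.

Let $(x,y)$ be a matched pair with $[x]+[y]=P(K)$. Since $T$ lies in both $K$ and $-K$, we have $P(K)\ge2A$. By Lemma~\ref{lem:base}, in any limit of these pairs as $s\to0$, each triple lists the vertices of $T$ or $-T$ in counterclockwise order. The six counterclockwise side vectors of $T$ and $-T$ are distinct, so the two limiting triples are equal. We may replace $(x,y)$ by $(-y,-x)$ and relabel the $v_i$ cyclically if necessary, and so assume that
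$$d=\sum_i\bigl(\|x_i-v_i\|+\|y_i-v_i\|\bigr)$$
tends to zero with $s$. The gradient of the area of $T$ with respect to $v_i$ is $\frac{\sqrt3}2n_i=\frac{2A}3n_i$, so
$$P(K)=2A+\frac{2A}3\sum_i\langle x_i+y_i-2v_i,n_i\rangle+O(d^2).$$
By (\ref{eq:cone}), the sum is at most $12s-\gamma d/2$. Since $P(K)\ge2A$ and $d\to0$, it follows that $d=O(s)$.

Now write $x_i=v_i+s(\alpha_it_i+\rho_in_i)$ and $y_i=v_i+s(\alpha'_it_i+\rho'_in_i)$. It remains to show that $\sum_i(\rho_i+\rho'_i)\le2\kappa+3\kappa^2$. By (\ref{eq:roof}), $\rho_3+\rho'_3\le2\kappa$. Let $R=\rho_1+\rho'_1+\rho_2+\rho'_2$. The matching condition says that $(x_1-y_1)/s$ and $(x_2-y_2)/s$ are the same vector $q$. Using (\ref{eq:roof}) and the identity $t_1+t_2=(n_2-n_1)/\sqrt3$, we find that
\begin{align*}
R&\le\kappa(\alpha_1-\alpha'_1+\alpha_2-\alpha'_2)=\kappa\langle q,t_1+t_2\rangle\\
&=\frac{\kappa}{\sqrt3}(\rho_2-\rho'_2-\rho_1+\rho'_1)\\
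&=\frac{\kappa}{\sqrt3}(2\rho_2+2\rho'_1-R)\le\frac{\kappa}{\sqrt3}(4\kappa-R).
\end{align*}
Hence $R\le4\kappa^2/\sqrt3\le3\kappa^2$, as required.
\end{IEEEproof}

\section{Stresses in the Honeycomb}
\label{sec:stress}

We next set up coordinates for the tiling by $H$. Let $Z_j$ be the set of integer triples $m=(m_1,m_2,m_3)$ with sum $j$, let $Z=Z_{-1}\cup Z_0\cup Z_1$, and let $\ee_1,\ee_2,\ee_3$ be the standard basis of $\Int^3$. The map
$$\phi(m)=m_1v_1+m_2v_2+m_3v_3$$
takes $Z_0$ bijectively to the centers of the tiles, and $Z_{-1}\cup Z_1$ bijectively to the vertices of the tiling. Accordingly, we call the elements of $Z_0$ \emph{cells}, and the other elements of $Z$ \emph{vertices}. The cell $m$ has the six vertices $m\pm\ee_i$. A \emph{corner} in direction $i$ is a pair $c=(m,m+\ee_i)$ of elements of $Z$; one of its two members is a cell and the other is a vertex. Each vertex belongs to one corner in each of the three directions.

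Let $N_1=121$, $N_2=123$, and $N_3=125$. These numbers are odd and pairwise coprime. Define $a_i:\Int\to\{-1,0,1\}$ to have period $N_i$, with
$$a_i(0)=0,\qquad a_i(k)=(-1)^k\quad\mbox{for }1\le k<N_i.$$
Each $a_i$ sums to zero over its period. We orient each cell $m$ by a majority vote:
$$\sigma(m)=\begin{cases}+1&\mbox{if }a_1(m_1)+a_2(m_2)+a_3(m_3)\ge0,\\-1&\mbox{otherwise.}\end{cases}$$
The cell $m$ will be covered by a translate of $\sigma(m)K$. For a corner $c=(m,m+\ee_i)$, define
$$\eps(c)=\begin{cases}\sigma(m)&\mbox{if $m$ is a cell,}\\-\sigma(m+\ee_i)&\mbox{if $m+\ee_i$ is a cell,}\end{cases}$$
and call $g(c)=\eps(c)\,a_i(m_i)$ the \emph{gain} of $c$.

These definitions have the following meaning. In the unperturbed tiling, the two members of $c$ differ by the vector $v_i$, and after perturbation we will need their difference to lie in $\eps(c)K$. As in a tiling by parallelograms, where all of the parallel edges in one zone can be changed independently of the other zones~\cite{KenSch-TAMS-05}, we are free to add to this difference any vector that depends only on $i$ and $m_i$. If we add $s\,a_i(m_i)t_i$, the tilt of $S_i^{\eps(c)}$ leaves room for an outward motion of $\kappa s\,g(c)$. The difficulty is that some gains are negative, and must be paid for by positive gains elsewhere. Whether this can be done depends on the equilibrium stresses of the tiling, which we now determine.

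Let $\Gamma=\prod_i\Int/N_i\Int$. Because the $N_i$ are coprime, reducing the coordinates maps each of the three sets $Z_j$ onto $\Gamma$. We call a function on $Z$ \emph{periodic} if its restriction to each $Z_j$ factors through this reduction. Up to periodicity, there are $|\Gamma|$ cells, $2|\Gamma|$ vertices, and $6|\Gamma|$ corners.

\begin{lemma}
\label{lem:stress}
Let $\omega_+$ and $\omega_-$ be real functions on $\Gamma$ such that, for each $m$, the difference $\omega_+(m+\ee_i)-\omega_-(m-\ee_i)$ is independent of $i$. Then there are constants $c_+,c_-$ and functions $f_i$ on $\Int/N_i\Int$, each with mean zero, such that
\begin{align*}
\omega_+(m)&=c_++\textstyle\sum_i f_i(m_i-1),\\
\omega_-(m)&=c_--\textstyle\sum_i f_i(m_i).
\end{align*}
\end{lemma}

\begin{IEEEproof}
Expand both functions in the characters $z_1^{m_1}z_2^{m_2}z_3^{m_3}$, where $z_i^{N_i}=1$. Fix a character, and let $\hat\omega_+$ and $\hat\omega_-$ be its two coefficients. By assumption, $\hat\omega_+z_i-\hat\omega_-z_i^{-1}$ has the same value $\zeta$ for each $i$, so all three $z_i$ are roots of the polynomial $\hat\omega_+z^2-\zeta z-\hat\omega_-$. If they are distinct, then $\hat\omega_+=\hat\omega_-=0$.

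Since the $N_i$ are pairwise coprime, two of the $z_i$ can be equal only if both are $1$. Thus the only characters that occur are the constant one and those for which exactly one $z_i$ differs from $1$. For the latter, the equation $\hat\omega_+z_i-\hat\omega_-z_i^{-1}=\hat\omega_+-\hat\omega_-$ gives $\hat\omega_+=-\hat\omega_-z_i^{-1}$. The lemma follows by letting $f_i(k)$ be the sum of $-\hat\omega_-z_i^k$ over these characters.
\end{IEEEproof}

\begin{lemma}
\label{lem:motion}
There is a periodic function $u:Z\to\Real^2$ such that, for every corner $c=(m,m+\ee_i)$,
$$\langle u(m+\ee_i)-u(m),n_i\rangle\le g(c)-\tfrac25.$$
\end{lemma}

\begin{IEEEproof}
This is a system of $6|\Gamma|$ linear inequalities. Consider any nonnegative weights on these inequalities, not all zero, for which the weighted sum of the left hand sides vanishes identically. By Farkas' lemma, it suffices to show that the weighted average of $g$ is at least $2/5$.

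The only linear relations among $n_1,n_2,n_3$ are the multiples of $n_1+n_2+n_3=0$. At a vertex $p\in Z_{\pm1}$, the vanishing of the coefficient of $u(p)$ therefore means that the three corners at $p$ have a common weight $\omega_\pm(p)$. At a cell $m$, it means that $\omega_+(m+\ee_i)-\omega_-(m-\ee_i)$ is independent of $i$. Thus $\omega_+$ and $\omega_-$ have the form given in Lemma~\ref{lem:stress}. We scale them so that $c_++c_-=1$. The numbers $\omega_\pm(p)/|\Gamma|$ then form a probability distribution on the vertices, and we must bound the expected gain of a uniformly random corner at a vertex drawn from this distribution.

For a vertex $p$, abbreviate $a_i(p_i)$ to $a_i$, and let
$$\bar g(p)=\tfrac12(1-a_1a_2-a_1a_3-a_2a_3).$$
Each product $a_ia_j$ with $i\ne j$ is orthogonal on $\Gamma$ to every function of a single coordinate, because the sequences $a_i$ have mean zero. Hence the expected value of $\bar g$ is exactly $1/2$.

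Call a vertex $p\in Z_1$ \emph{exceptional} if $p_i\equiv0$ or $1\pmod{N_i}$ for some $i$, and call a vertex $p\in Z_{-1}$ exceptional if $p_i\equiv-1$ or $0\pmod{N_i}$ for some $i$. At any other vertex, $a_1,a_2,a_3$ are nonzero, and moving to the adjacent cell in direction $i$ negates $a_i$ and leaves the other two votes unchanged. For either type of vertex, the gain of the corner between them is $-a_i$ times the orientation of this cell. It equals $-1$ when the cell's vote $-a_i$ is in the minority, that is, when $a_1=a_2=a_3$, and it equals $+1$ otherwise. In both cases it equals $\bar g(p)$. At an exceptional vertex, every corner still has $g\ge-1\ge\bar g(p)-2$.

For any $i$ and $k$, the vertices of $Z_1$ with $p_i\equiv k+1$ and the vertices of $Z_{-1}$ with $p_i\equiv k$ together have probability
$$\frac{(c_++f_i(k))+(c_--f_i(k))}{N_i}=\frac1{N_i}.$$
The exceptional vertices are covered by six such sets, those with $k=-1$ or $k=0$. Therefore, the expected gain is at least $\frac12-2\cdot\frac6{121}>\frac25$.
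\end{IEEEproof}

One might hope to avoid the exceptional vertices by taking $a_i(k)=(-1)^k$ for all $i$ and $k$. This gives a pattern with four cells per period, three with one orientation and one with the other, whose average gain is exactly $1/2$. However, Lemma~\ref{lem:motion} fails for this pattern. Give weight $1$ to the corners at the vertices whose coordinates are all odd, and weight $0$ to all other corners. Opposite vertices of each cell have equal weights, so these weights form an equilibrium stress, and every corner of positive weight has gain $-1$. The coprime periods prevent a stress from concentrating on the negative gains in this way.

\section{Coverings Thinner Than Any Double Lattice}
\label{sec:covering}

Lemma~\ref{lem:upper} limits a double lattice to an average gain of about $1/3$ per corner, while Lemma~\ref{lem:motion} provides a gain of $2/5$. We spend part of the difference to absorb the error terms and obtain an actual covering.

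\begin{proposition}
\label{prop:cover}
For all sufficiently small $\kappa$ and all $0<s\le1$, the plane has a periodic covering by translates of $K=K(\kappa,s)$ and $-K$, with density
$$\frac{|K|}{2A\left(1+\frac9{25}\kappa s\right)^2}.$$
\end{proposition}

\begin{IEEEproof}
Since $a_i$ has mean zero, there is a sequence $b_i$ of period $N_i$ with $b_i(k+1)-b_i(k)=a_i(k)$. Let $u$ be the function from Lemma~\ref{lem:motion}, and let $M$ be the largest length of $u(m+\ee_i)-u(m)$ over all corners; neither depends on $\kappa$ or $s$. Set $\beta=24/25$, and move each $m\in Z$ to the position
$$\Phi(m)=\phi(m)+\beta s\Bigl(\kappa u(m)+\sum_i\bigl(b_i(m_i)t_i+\tfrac38\kappa m_in_i\bigr)\Bigr).$$
We will show that the disks $\Phi(m)+\sigma(m)K$, for $m\in Z_0$, form the required covering.

First, consider a corner $c=(m,m+\ee_i)$, and let $\eps=\eps(c)$. We claim that the vector $p=\Phi(m+\ee_i)-\Phi(m)$ lies in $\eps K$. Write $u(m+\ee_i)-u(m)=\tau t_i+rn_i$. Then $p=v_i+s(\alpha t_i+\rho n_i)$, where
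$$\alpha=\beta(a_i(m_i)+\kappa\tau),\qquad\rho=\beta\kappa\left(r+\tfrac38\right).$$
Let $\delta=\eps\kappa\alpha-\rho$. By Lemma~\ref{lem:motion},
$$\delta=\beta\kappa\left(g(c)+\eps\kappa\tau-r-\tfrac38\right)\ge\beta\kappa\left(\tfrac1{40}-\kappa M\right),$$
which is nonnegative for small $\kappa$. Moreover, $\delta=O(\kappa)$ and $|\alpha|\le\beta+O(\kappa)$, uniformly over all corners.

Let $z=t_i+\eps\kappa n_i$, so that $p=v_i+s(\alpha z-\delta n_i)$. Lemma~\ref{lem:base}, applied to the origin, gives $\langle v_i,n_i-\eps\kappa t_i\rangle\ge\frac\gamma2\|v_i\|$. We may therefore write $n_i=\lambda v_i+\nu z$, where $\lambda=1/\langle v_i,n_i-\eps\kappa t_i\rangle$ is positive, $\nu=-\lambda\langle v_i,t_i\rangle$, and both are bounded independently of $\kappa$. Thus
$$p=(1-s\delta\lambda)v_i+(\alpha-\delta\nu)sz.$$
Since $\beta<1$, for small $\kappa$ we have $|\alpha-\delta\nu|\le1-s\delta\lambda\le1$. These inequalities place $p$ in the triangle with vertices $0$ and $v_i\pm sz$. That triangle is the convex hull of the origin and $S_i^\eps$, so it lies in $\eps K$, proving the claim.

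Applied to the six corners of a cell $m$, the claim says that $\Phi(m+\ee_i)-\Phi(m)\in\sigma(m)K$ and $\Phi(m)-\Phi(m-\ee_i)\in-\sigma(m)K$. In other words, the disk $\Phi(m)+\sigma(m)K$ contains all six points $\Phi(m\pm\ee_i)$. It also contains $\Phi(m)$.

Now divide each hexagon of the original tiling into six triangles around its center, and let $F$ be the continuous map of the plane that takes $\phi(m)$ to $\Phi(m)$ for all $m\in Z$ and is affine on each triangle. By convexity, $F$ maps each hexagon into the disk of its cell. The vector $v_i-n_i$ is independent of $i$, so $\sum_im_in_i$ differs from $\phi(m)$ by a bounded amount on $Z$, and equals $\phi(m)$ on $Z_0$. The functions $u$ and $b_i$ are bounded. It follows that $F(x)-Lx$ is bounded, where
$$L=1+\tfrac38\beta\kappa s=1+\tfrac9{25}\kappa s.$$
For any point $y$, the map $x\mapsto x+(y-F(x))/L$ therefore has bounded image, and has a fixed point by Brouwer's theorem. Thus $F$ is surjective, and the disks cover the plane.

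Finally, the points $\Phi(m)$ for $m\in Z_0$ are a periodic perturbation of the lattice $L\phi(Z_0)$, which has determinant $2AL^2$, and the orientations $\sigma(m)$ are periodic as well. This gives the stated density.
\end{IEEEproof}

\begin{theorem}
\label{thm:main}
There is a convex polygon $K$ with at most twelve sides for which
$$\vartheta_{T^*}(K)<\vartheta_{L^*}(K).$$
More generally, the convex disks satisfying this inequality form an open set in the Hausdorff metric, whose closure contains every centrally symmetric convex disk.
\end{theorem}

\begin{IEEEproof}
Given $C$ and $\mu$ as in Section~\ref{sec:disks}, fix $\kappa\le1/30$ small enough for Proposition~\ref{prop:cover}, and let $K=K(\kappa,s)$. By that proposition,
$$\frac{|K|}{\vartheta_{T^*}(K)}\ge2A\left(1+\tfrac{18}{25}\kappa s\right).$$
On the other hand, by Proposition~\ref{prop:double} and Lemma~\ref{lem:upper},
$$\frac{|K|}{\vartheta_{L^*}(K)}=P(K)\le2A\left(1+\tfrac7{10}\kappa s\right)+O(s^2).$$
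Since $18/25>7/10$, we have $\vartheta_{T^*}(K)<\vartheta_{L^*}(K)$ for all sufficiently small $s$.

When $\mu=0$, the disk $K$ is the convex hull of six segments, because the vertices of $H$ are their midpoints. It then has at most twelve sides. In general, $K\to C_0$ as $s\to0$, and $C_0\to C$ as $\mu\to1$. Every centrally symmetric convex disk is a limit of smooth strictly convex centrally symmetric ones, each of which can serve as $C$ after an affine transformation. This proves the statement about the closure. The set is open because both densities are continuous functions of $K$.
\end{IEEEproof}

Because the inequality persists under small perturbations, the corners of our examples are not essential. There are also smooth strictly convex examples, as close as we wish to a circle.

\section{Conclusions}

We have shown that the best double lattice covering by a convex disk is at least as thin as every covering by its translates, but that it can be beaten by a less regular mixture of translates and point reflections, even for disks that are very nearly circular.

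Our work leaves several questions unanswered:
\begin{itemize}
\item How large can the ratio $\vartheta_{L^*}(K)/\vartheta_{T^*}(K)$ be? Our argument is perturbative, and gives ratios only slightly greater than one.
\item Our coverings have $121\cdot123\cdot125$ disks per period, a number chosen to keep the proof of Lemma~\ref{lem:motion} short. What is the smallest number of disks per period that can beat every double lattice?
\item Can the last inequality in $\vartheta_{T^*}\le\vartheta_{L^*}\le\vartheta_T\le\vartheta_L$ be strict? Bambah and Rogers conjectured that it cannot. Our construction does not bear on this case, because when all cells have the same orientation the gains average to zero.
\item Is $\vartheta_{T^*}(K)$ always at most $2\pi/\sqrt{27}$, its value for the circle? By Proposition~\ref{prop:double}, it would be enough to find a p-hexagon of area $\frac{\sqrt{27}}{2\pi}|K|$ in every convex disk, but it is conceivable that the bound holds only with the help of coverings that are not double lattices.
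\end{itemize}

\end{document}
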